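\documentclass{amsart}

\usepackage{amssymb,latexsym}
\usepackage{xcolor}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\definecolor{darkblue}{rgb}{0.0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\inc}{\mathrm{Inc}}
\newcommand{\rot}{\mathsf{rot}}
\newcommand{\asc}{\mathrm{Asc}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{{\cdot}}
\newcommand{\sA}{\mathtt{A}}
\newcommand{\sB}{\mathtt{B}}
\newcommand{\sC}{\mathtt{C}}
\newcommand{\sN}{\mathtt{N}}
\newcommand{\sX}{\mathtt{X}}
\newcommand{\cC}{\mathcal{C}}
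\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Typical orbits of plane partitions]{Dynamics of plane partitions:\\ Typical orbits are long}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rowmotion permutes the plane partitions in an $a\times b\times c$ box. In computations, its orbit sizes are small multiples of divisors of $q=a+b+c-1$, and the multipliers tend to be odd. R.~Patrias and O.~Pechenik (2020) asked for an understanding of these multipliers.

We show that typical plane partitions behave very differently from the small examples. For fixed $a\geq 5$, almost every plane partition in the $a\times n\times n$ box has a multiplier divisible by all positive integers up to $n^\delta$, so its orbit has stretched exponential size. For $a=4$, the typical orbit has superpolynomial size. More generally, typical orbits are superpolynomial whenever $a,b\geq4$ and $c$ has order $ab$. We also locate the point at which periodicity sets in: almost all multipliers are even when $ab\lesssim c\ll(ab)^2$, and almost all equal $1$ when $c\gg(ab)^2$.
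\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A central theme of dynamical algebraic combinatorics is that natural bijections often have remarkably short orbits. When exact periodicity fails, one looks for \emph{resonance} \cite{DPS}, in which the orbit sizes are observed to be small multiples of divisors of a single frequency. The model case is rowmotion on plane partitions, studied by P.~Cameron and D.~Fon-Der-Flaass \cite{CF} and by many authors since (e.g., \cite{SW,DPS,Frames,PP}). In this paper, we study the orbit of a \emph{typical} plane partition.

Let $\BB_{a,b,c}$ be the product of three chains with $a$, $b$ and $c$ elements. Its set $J(\BB_{a,b,c})$ of order ideals is the set of plane partitions in an $a\times b\times c$ box. \newword{Rowmotion} is the permutation $\Psi$ sending an order ideal $I$ to the order ideal generated by the minimal elements outside $I$. Throughout, $q=a+b+c-1$. If the $\Psi$-orbit of $I$ has $k$ elements, the \newword{multiplier} of $I$ is
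\[
h(I)=k/\gcd(k,q).
\]
Equivalently, $h(I)$ is the size of the orbit of $I$ under $\Psi^q$.

R.~Patrias and O.~Pechenik \cite{PP} proved the conjecture of Cameron and Fon-Der-Flaass that $k=h(I)\,q$ whenever $q$ is prime. They reported that odd multipliers predominate in experiments, and they raised the following problem.

\begin{question}[{\cite[Remark~1.2]{PP}}]\label{q:main}
What values does the multiplier take, how large is it, and why is it usually odd?
\end{question}

Our main result shows that, in a natural range of boxes, the multiplier is almost never small and almost never odd.

\begin{theorem}\label{thm:main}
For each $\kappa\geq1$ there is $\delta>0$ with the following property. Let $4\leq a\leq b$, let $N=ab$ be sufficiently large, and let $N/\kappa\leq c\leq\kappa N$. Put
\[
L=\exp\Big(\frac{\delta\log N}{\log\min(a,\log N)}\Big)\ \text{ if }a\geq5,\qquad
L=\exp\big(\delta(\log N)^{1/3}\big)\ \text{ if }a=4.
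\]
Then for all but a fraction $\exp(-N^{1/3})$ of the plane partitions $I\in J(\BB_{a,b,c})$, the multiplier $h(I)$ is divisible by every positive integer up to $L$.
\end{theorem}

The least common multiple of the integers up to $L$ grows exponentially in $L$. Hence the typical orbit is superpolynomial in $q$ for all these boxes, including $n\times n\times n^2$. For plane partitions of bounded height, we obtain the following.

\begin{corollary}\label{cor:height}
Fix $a\geq5$. There is $\delta>0$ such that, as $n\to\infty$, almost every plane partition in the $a\times n\times n$ box lies in an orbit of size at least $\exp(n^\delta)$. For $a=4$, the same holds with the bound $\exp\exp(\delta(\log n)^{1/3})$.
\end{corollary}

Some upper bound on $c$ is necessary. Our second result determines the order of magnitude at which periodicity becomes typical.

\begin{theorem}\label{thm:threshold}
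Fix $\kappa\geq1$ and consider a sequence of boxes with $4\leq a\leq b$, $c\geq ab/\kappa$ and $ab\to\infty$. Let $I\in J(\BB_{a,b,c})$ be uniformly random.
\begin{enumerate}
\item[(a)] If $c/(ab)^2\to0$, then $h(I)$ is even with probability tending to $1$.
\item[(b)] If $c/(ab)^2\to\infty$, then $h(I)=1$ with probability tending to $1$.
\end{enumerate}
\end{theorem}

\begin{remark}
These results do not settle all of Question~\ref{q:main}. They do not cover $c\ll ab$, and in particular they say nothing about the $n\times n\times n$ box. We prove no upper bound on the typical multiplier in Theorem~\ref{thm:main}, and we do not know whether the weaker bound for $a=4$ reflects the truth. Our probabilities count plane partitions, so they weight each orbit by its size.
\end{remark}

Earlier work concerned mainly small heights and the divisibility of orbit sizes by factors of $q$. All multipliers equal $1$ when $a=1$ \cite{BrS} and when $a=2$ \cite{CF}. K.~Dilks, Pechenik and J.~Striker conjectured the same for $a=3$ \cite[Conjecture~4.12]{DPS}, so $a\geq4$ is the natural hypothesis above. In every box, $\Psi^q$ fixes the boundary of the associated tableau \cite{Frames}, and this is the basis of \cite{PP}; see also \cite{Minuscule}. Examples with $h>1$ were found by computation, such as $h=3$ in the $4\times4\times4$ box \cite{CSP} and $h=47$ in the $4\times10\times13$ box \cite{Frames}. We know of no earlier result on the orbit of a random plane partition.

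Our proofs use the $K$-theoretic jeu de taquin of H.~Thomas and A.~Yong \cite{TY}. They rely on the equivariant bijection of \cite{DPS} and on the unique rectification theorems of \cite{BS,GMPPRST}. In Section~\ref{sec:reformulation}, we show that a small rectangular tableau occurring as a pattern in a large one runs as an independent clock, whatever surrounds it. In Section~\ref{sec:random}, we show that a random tableau contains every sufficiently small pattern, and we deduce the theorems above from the existence of small clocks with prescribed periods. Sections~\ref{sec:words} and~\ref{sec:clocks} construct these clocks. No computer calculation is used.

\section{Reformulation in terms of increasing tableaux}\label{sec:reformulation}

An \newword{increasing tableau} is a filling of a straight or skew shape by positive integers that increase strictly along rows and columns. Let $\inc^q(a\times b)$ be the set of those with $a$ rows of length $b$ and entries at most $q$. We write $T_{\leq m}$ and $T_{>m}$ for the restrictions of $T$ to the indicated entries. The \newword{reading word} of $T$ lists its rows from bottom to top, each from left to right. A tableau is \newword{packed} if its set of entries is $\{1,\dots,m\}$ for some $m$. Its number of \newword{ties} is its number of boxes minus its number of distinct entries.

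A \newword{slide} \cite{TY} begins with holes in some inner corners of a skew tableau. For $\ell=1,2,\dots$ in turn, one simultaneously replaces each hole adjacent to an $\ell$ by $\ell$ and each $\ell$ adjacent to a hole by a hole. The boxes finally containing holes are \newword{vacated}. A straight-shaped tableau reached by slides is a \newword{rectification}. In general it depends on the choice of slides.

For $T$ of straight shape with entries at most $q$, form $\Delta T$ by replacing the entry $1$ (if present) by a hole, sliding, and lowering all entries by one. The \newword{$K$-promotion} $\Psi(T)$ is $\Delta T$ with the vacated boxes filled by $q$. By \cite[Theorem~4.4]{DPS}, there is a $\Psi$-equivariant bijection between $J(\BB_{a,b,c})$ and $\inc^q(a\times b)$. We therefore work with tableaux and write $h(T)$ for the size of the $\Psi^q$-orbit of $T$. For a packed tableau considered on its own, $q$ is its largest entry.

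The \newword{$K$-evacuation} $\E(T)$ has entry $q+1-i$ in the boxes vacated by the $i$th application of $\Delta$. Let $\rot$ rotate a rectangular tableau by $180^\circ$ and replace each entry $i$ by $q+1-i$. Define
\[
\Theta=\rot\circ\E .
\]
The $i$th application of $\Delta$ vacates a box exactly when $i$ appears in $T$. It follows that $\Theta$ preserves the set of entries and commutes with order-preserving relabeling. We use three known facts.
\begin{enumerate}
\item[(F1)] On $\inc^q(a\times b)$, we have $\Psi^q=\Theta^2$ \cite[Lemma~3.1]{CSP}, \cite[\S2.3]{Frames}.
\item[(F2)] $\Theta$ fixes every rectangular standard tableau. This is Sch\"utzenberger's theorem; see \cite[Theorem~2.9]{BPS}.
\item[(F3)] If the reading word of a skew tableau is $K$-Knuth equivalent to that of a rectangular increasing tableau $U$, then $U$ is its only rectification. Indeed, slides preserve $K$-Knuth classes \cite[Theorem~6.2]{BS}, and a right-alignable tableau, in particular a rectangular one, is the only straight-shaped tableau in its class \cite[\S5]{GMPPRST}.
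\end{enumerate}
The only $K$-Knuth relation that we need explicitly is $xx\equiv x$.

\begin{remark}
If the $\Theta$-orbit of $T$ has size $t$, then $h(T)=t/\gcd(t,2)$ by (F1). Thus $h(T)$ is even only when $4$ divides $t$. This may account for part of the bias seen in small boxes.
\end{remark}

We will compute $\Theta$ in two stages. Let $T\in\inc^q(a\times b)$, $U=T_{\leq m}$ and $V=T_{>m}$. Let $U^\circ$ be $\E(U)$ rotated into the lower right corner of the rectangle, with each $i$ replaced by $m+1-i$. The holes of the first $m$ applications of $\Delta$ leave $U$ at the boxes of $\E(U)$ and then slide through $V$. As in the $K$-infusion of \cite[\S3]{TY}, the same swaps can be performed one entry of $V$ at a time. After rotating, this gives the following.
\begin{enumerate}
\item[(F4)] $\Theta(T)_{\leq m}$ is the rectification of $U^\circ$ obtained by sliding successively into the rotated boxes of $V$ labeled $m+1,m+2,\dots$. The boxes that these slides vacate determine $\Delta^mT$, and hence determine $\Theta(T)_{>m}$.
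\end{enumerate}

Let $U$ be a packed rectangular tableau. A \newword{copy} of $U$ in $T$ is an interval of labels such that the reading word of $T$, restricted to this interval, is an order-preserving relabeling of the reading word of $U$. Copies are \newword{disjoint} if their intervals are. The boxes of a copy may be scattered throughout $T$.

\begin{lemma}\label{lem:copy}
If $T\in\inc^q(a\times b)$ contains a copy of $U$, then $h(U)$ divides $h(T)$.
\end{lemma}

\begin{proof}
Let the copy be $\{i+1,\dots,i+m\}$. Up to a shift of labels, $\Psi^i(T)_{\leq m}$ is a rectification of the restriction of $T$ to this interval. By (F3), it is a relabeling of $U$. Since $h(\Psi^iT)=h(T)$, we may assume that $T_{\leq m}$ is a relabeling of $U$.

Now $(T_{\leq m})^\circ$ is a translate of the rectangular tableau $\Theta(T_{\leq m})$. So (F4) and (F3) give $\Theta(T)_{\leq m}=\Theta(T_{\leq m})$. Iterate this identity and apply (F1).
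\end{proof}

For standard tableaux, rectangular pieces have been used to compute promotion orbits in \cite{CKRT}. Our use of them depends on the following theorem, proved in Section~\ref{sec:clocks}.

\begin{theorem}\label{thm:clocks}
There is a constant $C_0$ such that, for every integer $M\geq2$, there are packed rectangular increasing tableaux of each of the following kinds:
\begin{enumerate}
\item[(a)] five rows, at most $C_0\log M$ boxes, and multiplier divisible by $M$;
\item[(b)] four rows, at most $C_0(\log M)^3$ boxes, and multiplier divisible by $M$;
\item[(c)] four rows, exactly one tie, and multiplier $2$.
\end{enumerate}
\end{theorem}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:threshold}}\label{sec:random}

In this section, $N=ab$ and $T\in\inc^q(a\times b)$ is uniformly random. Constants may depend on $\kappa$. MacMahon's formula for the number $\Omega$ of these tableaux is
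\begin{equation}\label{eq:macmahon}
\Omega=\prod_{i=1}^a\prod_{j=1}^b\frac{c+i+j-1}{i+j-1}=\prod_{i=1}^a\binom{q-a+i}{b}\Big/\binom{b+i-1}{i-1}.
\end{equation}
The first expression gives $\Omega\geq(c/2b)^N$ when $a\leq b$. The second gives $\Omega\geq\binom qb^aq^{-a(a-1)}$.

\begin{proposition}\label{prop:random}
For each $\kappa\geq1$ there is a constant $C$ such that the following holds for all large $N$, whenever $4\leq a\leq b$ and $N/\kappa\leq c\leq N^2$. Let $U$ be a packed rectangular tableau with at most $a$ rows, $s$ boxes and $t$ ties. Put
\[
w=\lceil q/N\rceil,\qquad p=w^{-t}\,\big(C\min(a,s)\big)^{-s}.
\]
If $p\geq N^{-1/4}$, then with probability at least $1-e^{-\sqrt N}$, the tableau $T$ contains at least $pN$ disjoint copies of $U$.
\end{proposition}

\begin{proof}
Let $m=s-t$. The hypotheses give
\[
q\leq(\kappa+1)c,\qquad q\leq Nw\leq(\kappa+1)q,\qquad s\leq\frac{\log N}{4\log C}.
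\]
We cut $\{1,\dots,q\}$ into consecutive intervals of equal length, called \emph{windows}, with possibly one shorter interval left over.

\smallskip
\emph{Case 1: $a\leq N^{1/4}$.} Choose $a$ random rows by putting each label in each row independently with probability $\rho=b/q$. A given row has exactly $b$ labels with probability at least $1/(q+1)$, since $b$ is the most likely size. By \eqref{eq:macmahon}, the rows form an element of $\inc^q(a\times b)$ with probability at least $(q+1)^{-a^2}$. Conditioned on this event, that element is uniform.

Use windows of length $sw$. We have $\rho\geq1/(aw)$ and $1-\rho\geq e^{-b/c}$. So any specified placement of exactly $s$ entries in a window has probability at least
\[
\rho^s(1-\rho)^{asw}\geq(aw)^{-s}e^{-(\kappa+1)^2s}.
\]
To make a copy of $U$, choose its $m$ labels in $\binom{sw}m\geq w^m$ ways, and put the rows of $U$ in the top rows. If $a\geq s$, we instead put the letters of its reading word in $s$ different rows, which can be done in $\binom as\geq(a/s)^s$ ways. Thus each window is a copy with probability at least $w^{-t}\min(a,s)^{-s}e^{-(\kappa+1)^2s}$, independently of the others.

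There are at least $N/(2(\kappa+1)s)$ complete windows. For large $C$, the expected number of copies is therefore at least $2pN$. By Chernoff's bound, there are fewer than $pN$ with probability at most $\exp(-N^{3/4}/4)$. Conditioning multiplies this by at most $(q+1)^{a^2}\leq\exp(3\sqrt N\log N)$, which finishes this case.

\smallskip
\emph{Case 2: $a>N^{1/4}$.} Fill the rectangle with independent uniform labels and sort each row. Each tableau arises with probability $b!^a/q^N\geq(b/eq)^N$. By \eqref{eq:macmahon}, an event that depends only on the contents of the rows is therefore at most $C_1^N$ times as likely for $T$ as for the independent filling, where $C_1=2e(\kappa+1)$.

Use windows of length $\ell=4sw$, and let $B$ be a large constant. Call a window \emph{light} if fewer than $s$ boxes take their labels from it, and \emph{heavy} if more than $Bs$ do. The light windows account for at most $N/4+s$ boxes. The heavy windows cover at most $\gamma q$ labels, where $\gamma=4(\kappa+1)/B$. Summing over sets of windows and sets of boxes, the probability that the heavy windows account for at least $N/2$ boxes is at most $C_1^N4^N\gamma^{N/2}$. Fix $B$ so that this is at most $e^{-N}$. Outside this event, at least $N/(5Bs)$ complete windows are neither light nor heavy.

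Call a window \emph{crowded} if two of its boxes lie in equal or consecutive rows. There are at most $2Nb$ such pairs of boxes. Let $k=\lceil N/(10Bs)\rceil$. The probability that at least $k$ windows are crowded is at most
\[
C_1^N\binom{2Nb}{k}\Big(\frac\ell q\Big)^k\leq C_1^N\Big(\frac{C_2s^2}{a}\Big)^k\leq C_1^N\exp\Big(-\frac{N\log N}{50Bs}\Big)
\]
for a constant $C_2$. Our bound on $s$ makes this at most $e^{-N}$ once $C$ is large.

So with probability at least $1-2e^{-N}$, at least $N/(10Bs)$ complete windows are neither light, heavy nor crowded. Condition on which window supplies the label of each box. In these windows, no two boxes are adjacent, so all their labels are independent and uniform. Consider the event that the first $s$ boxes of such a window, in reading order, form a copy of $U$ in the lower half of the window, while its other boxes have labels in the upper half. This event has probability at least
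\[
\binom{\ell/2}{m}\ell^{-s}2^{-Bs}\geq w^{-t}(2^{B+2}s)^{-s}.
\]
Here $s=\min(a,s)$. For large $C$, the expected number of copies is again at least $2pN$, and Chernoff's bound applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $w\leq\kappa+1$. For each $2\leq M\leq L$, take $U$ from Theorem~\ref{thm:clocks}(a) if $a\geq5$, and from Theorem~\ref{thm:clocks}(b) if $a=4$. If $\delta$ is small enough, its number $s$ of boxes satisfies $s\leq\log N$ and
\[
s\log\big((\kappa+1)C\min(a,\log N)\big)\leq\tfrac14\log N .
\]
So Proposition~\ref{prop:random} applies. With probability at least $1-Le^{-\sqrt N}\geq1-\exp(-N^{1/3})$, the tableau $T$ contains copies of all these tableaux. Now apply Lemma~\ref{lem:copy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Standardize $T$ by numbering its boxes in increasing order of entries, taking equal entries from bottom to top. Call the resulting standard tableau $S$. Let $\asc(S)$ be the set of $j$ such that $j+1$ lies in a higher row of $S$ than $j$.

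The tableau $T$ is determined by $S$, by the set of $j$ for which the boxes numbered $j$ and $j+1$ have equal entries, and by the set of entries used. The set of such $j$ may be any subset of $\asc(S)$. Hence, given $S$, these two sets together form a uniformly random $N$-element subset $X$ of the disjoint union $\asc(S)\sqcup\{1,\dots,q\}$. Each element lies in $X$ with probability $\pi=N/(q+|\asc(S)|)$.

In case (b), $T$ has a tie with probability at most $N\pi\leq N^2/q\to0$. If it has none, then $\Theta(T)=T$ by (F2), so $h(T)=1$.

In case (a), take $U$ from Theorem~\ref{thm:clocks}(c), with $s$ boxes. By Lemma~\ref{lem:copy}, it suffices to find a copy of $U$. If $w\leq N^{1/5}$, Proposition~\ref{prop:random} provides one. So assume $w>N^{1/5}$. Then $\pi\to0$ and $N\pi\to\infty$.

Apply Proposition~\ref{prop:random} to the standardization of $U$, which has no ties. With probability tending to $1$, the tableau $T$, and hence $S$, contains $n=\lceil\eta N\rceil$ disjoint copies of it, for a constant $\eta>0$. Condition on such an $S$. In a copy $\{i+1,\dots,i+s\}$, let $j$ and $j+1$ correspond to the two equal entries of $U$. The reading word has a descent between them, so $j\in\asc(S)$. This copy yields a copy of $U$ in $T$ if $j$ is the only element of $\asc(S)\cap\{i,\dots,i+s\}$ in $X$.

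The number of the $n$ copies with $j\in X$ is hypergeometric with mean $n\pi\to\infty$. So it exceeds $n\pi/2$ with probability tending to $1$. The expected number of these copies that are spoiled by a second element of $X$ is at most $ns\pi^2=o(n\pi)$. Hence an unspoiled copy exists with probability tending to $1$.
\end{proof}

\section{Computing with lattice words}\label{sec:words}

\subsection{Slides and exchanges}
The \newword{lattice word} of a packed tableau is $S_1\dd S_2\dd\cdots\dd S_m$, where $S_\ell$ is the set of rows containing $\ell$. We call the sets $S_\ell$ \newword{syllables} and their elements \newword{letters}. We write, for instance, $23$ for $\{2,3\}$, and we identify straight-shaped tableaux with their lattice words.

Let $\mu$ be the shape formed by the inner shape and the entries less than $\ell$. The \newword{gaps} at the syllable $S_\ell$ are $g_r=\mu_r-\mu_{r+1}$. A word describes a tableau exactly when $g_r\geq1$ at every syllable containing $r+1$.

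During a slide, all gaps are computed in the tableau as it was before the slide. When the label $\ell$ is reached, the holes lie at corners of $\mu$. Let $H$ be the set of their rows. Call $r$ \newword{tight} if $r\in H$, $r+1\in S_\ell$ and $g_r=1$. This says that a hole lies directly above an $\ell$. Horizontal swaps do not change the row sets, so the slide obeys the following rule.
\begin{quote}
For each tight $r$, the letter $r$ moves from $H$ to $S_\ell$ unless it is already in $S_\ell$, and the letter $r+1$ moves from $S_\ell$ to $H$ unless it is already in $H$.
\end{quote}
This extends the balance point description of promotion; compare \cite{PPS}. To compute $\Delta W$, delete the first syllable and start with $H=\{1\}$. We write $W\xrightarrow{H}\Delta W$, where $H$ is the final set of rows.

\begin{example}
The tableau with rows $124$, $346$, $567$ gives
\[
1\dd1\dd2\dd12\dd3\dd23\dd3\xrightarrow{3}1\dd2\dd1\dd3\dd12\dd23.
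\]
Here $H$ changes from $1$ to $12$, $23$ and $3$ at the fourth, sixth and seventh syllables.
\end{example}

Suppose $W$ has $a$ rows and repeated application of $\Delta$ gives the sets $H_1,\dots,H_m$. Then the lattice word of $W^\circ$ is $\overline H_1\dd\cdots\dd\overline H_m$, where the bar replaces each letter $r$ by $a+1-r$. We will rectify $W^\circ$ two rows at a time. Call a word in the letters $1,2$ \newword{balanced} if it is the lattice word of a two-row rectangular tableau.

\begin{lemma}\label{lem:exchange}
Suppose the word of a pair of rows is a product of balanced factors and $d$ factors of the forms $2$ and $12\dd2$. With their right ends aligned, the rows form a skew tableau. Each of $d$ successive slides into the upper row vacates a single box, which is in the lower row. Together, these slides replace each factor $2$ by $1$ and each factor $12\dd2$ by $1\dd12$.
\end{lemma}

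\begin{proof}
The gap starts at $d$, and each unbalanced factor lowers it by one. In an unbalanced factor that begins at gap $g$, every $2$ is read at gap $g$. In a balanced one, every $2$ is read at a gap greater than $g$. So the rows form a tableau, and the first tight syllable begins the last unbalanced factor. The slide rule changes that factor as claimed and leaves $H=\{2\}$. The next slide starts with gap $d-1$ and acts in the same way on the preceding unbalanced factor, and so on.
\end{proof}

When rows $r$ and $r+1$ of a word satisfy this hypothesis, we call the operation of the lemma their \newword{exchange}. It swaps their lengths. It is a form of Hecke insertion \cite{BKSTY} of one row into another. Starting with $W^\circ$, exchange the rows
\[
(1,2);\quad(2,3),(1,2);\quad\dots;\quad(a-1,a),\dots,(1,2)
\]
in this order. If each exchange is defined and the result is the word of a straight-shaped tableau, we call the result $\theta(W)$. It has the same shape as $W$.

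\begin{lemma}\label{lem:close}
Let $\lambda$ have $a$ rows, and let $b=\big(a+\binom a2\big)\lambda_1$. There is a standard tableau $V$ of shape $(a\times b)/\lambda$ such that
\[
\Theta(W\cup V)=\theta(W)\cup V
\]
for every packed $W$ of shape $\lambda$ with $\theta(W)$ defined. Here the entries of $V$ are shifted to follow those of $W$.
\end{lemma}

\begin{proof}
If shifting one row a step to the left turns a skew tableau into another skew tableau, then this shift is a slide. Starting with $W^\circ$, shift the lower rows left, bottom row first, until no two rows share a column. To exchange rows $r$ and $r+1$, shift row $r$ until the two rows end in the same column, and apply Lemma~\ref{lem:exchange}. Then separate the rows again by shifting each of rows $a,a-1,\dots,r+1$ by $\lambda_1$ columns. After the last exchange, shift all rows to the left edge, bottom row first. This rectifies $W^\circ$ to $\theta(W)$.

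The box where each slide starts and the single box that it vacates depend only on $\lambda$. Let $V$ number the rotated starting boxes in order. By (F4), $\Theta(W\cup V)=\theta(W)\cup V'$, where $V'$ does not depend on $W$.

To identify $V'$, take the standard tableau $W$ for which $W^\circ$ is numbered column by column. A column of $W^\circ$ that meets one row meets all lower rows. So in each exchange, every original column contributes a factor $1\dd2$, a factor $2$, or nothing. Thus $\theta(W)$ is defined, and (F2) gives $V'=V$.
\end{proof}

\subsection{A family with three rows}
Consider the four \newword{units}
\[
P=23\dd1,\qquad Q=3\dd12,\qquad R=3\dd2\dd1,\qquad F=123.
\]
Each contains every letter once, so it restores the gaps. For any product $Y$ of units, $1\dd2\dd1\dd Y$ is a lattice word.

A \newword{stop} is one of $R$, $QP$, $QFP$. A \newword{segment} is $P^iQ^j$ with $i,j\geq0$, or $PFP$, or $QFQ$. A product $Y$ of units is \newword{admissible} if it is an alternating product of stops and segments, it begins with $R$ and ends with $RR$, and each segment $PFP$ or $QFQ$ lies between two stops $R$. Define $\sigma(Y)$ by keeping the stops and changing the segments by
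\[
P^iQ^j\mapsto P^jQ^i,\qquad PFP\leftrightarrow QFQ.
\]

\begin{lemma}\label{lem:three}
If $Y$ is admissible, then $\theta(1\dd2\dd1\dd Y)=1\dd2\dd1\dd\sigma(Y)$.
\end{lemma}

\begin{proof}
We compute all the slides. A unit is unaffected unless $H$ contains some $r$ with $g_r=1$ at the start of that unit. Two consequences of the slide rule occur repeatedly.
\begin{itemize}
\item If $H\supseteq\{2,3\}$, $g_2=1$, and row $1$ is not tight, then the slide passes $P$ and $F$ unchanged. The first syllable equal to $3$ becomes $23$, and $H$ loses its $2$.
\item If $H\supseteq\{1,2\}$ and $(g_1,g_2)=(1,2)$, then the slide passes $Q$ and $F$ unchanged. The first syllable containing $2$ but not $1$ gains a $1$, and $H$ loses its $1$.
\end{itemize}

In what follows, $Y$ and $Y'$ denote tails of the given word that begin with a (possibly empty) segment. Let $Y^+$ be $Y$ with its first syllable equal to $3$ replaced by $23$. Let $Y^-$ be $Y^+$ with its first letter $3$ deleted. Put $E_i=1\dd2\dd(1\dd23)^i$ and
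\[
[Y]_0=1\dd1\dd1\dd Y^-,\qquad [Y]_e=1\dd1\dd12\dd F^{e-1}\dd1\dd Y^+\quad(e=1,2).
\]
If $Y=P^iQ^jZY'$, let $e=0,1,2$ according as the stop $Z$ is $R$, $QP$, $QFP$, and put
\[
\langle Y\rangle=E_i\dd1\dd Q^jF^e\dd1\dd Y'.
\]

\emph{Step 1: passing a segment $P^iQ^j$.} Suppose $Y'$ is nonempty. For $j\geq1$,
\[
E_i\dd1\dd Q^jF^e\dd1\dd Y'\xrightarrow{3}1\dd E_i\dd12\dd Q^{j-1}F^e\dd1\dd Y'\xrightarrow{12}E_i\dd1\dd Q^{j-1}F^e\dd1\dd Y'.
\]
Next let $(Y^*,H)$ be either $(Y',3)$ or $(Y'^+,23)$. For $i\geq1$,
\begin{align*}
E_i\dd1\dd F^e\dd1\dd Y^*&\xrightarrow{H}1\dd E_{i-1}\dd1\dd F^e\dd1\dd Y'^+\xrightarrow{1}E_{i-1}\dd1\dd F^e\dd1\dd Y'^+,\\
E_0\dd1\dd F^e\dd1\dd Y^*&\xrightarrow{H}[Y']_e .
\end{align*}
So $\langle Y\rangle$ leads to $[Y']_e$ through the sets $(3,12)^j,3,(1,23)^i$. After barring, these spell $1\dd P^jQ^i$.

\emph{Step 2: passing a stop.} Let $Y=P^iQ^jZY'$, with $e$ as above. Let $Y^\flat$ be $Q^jZY'$ without its first syllable. Then
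\[
1\dd Y^+=(1\dd23)^{i+1}\dd Y^\flat,\qquad 1\dd Y^-=E_i\dd Y^\flat.
\]
Adding a $1$ to the first syllable of $Y^\flat$ that contains $2$ but not $1$ gives $Y^\natural=12\dd Q^jF^e\dd1\dd Y'$. We have
\begin{align*}
[Y]_0&\xrightarrow{1}1\dd E_i\dd Y^\flat\xrightarrow{2}\langle Y\rangle,\\
[Y]_1&\xrightarrow{1}1\dd12\dd(1\dd23)^{i+1}\dd Y^\flat\xrightarrow{23}1\dd E_i\dd Y^\natural\xrightarrow{12}\langle Y\rangle,\\
[Y]_2&\xrightarrow{1}1\dd12\dd F\dd(1\dd23)^{i+1}\dd Y^\flat\xrightarrow{23}1\dd12\dd(1\dd23)^{i+1}\dd Y^\natural
\xrightarrow{123}1\dd E_i\dd Y^\natural\xrightarrow{12}\langle Y\rangle.
\end{align*}
After barring, the sets in these three lines spell $R$, $QP$ and $QFP$, each without its final syllable $1$. That syllable is supplied at the start of the next application of Step~1.

\emph{Step 3: the other two segments.} These follow a stop $R$, so we begin from $[Y]_0$. If $Y=QFQRY'$, then
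\begin{align*}
[Y]_0&\xrightarrow{1,\,2}1\dd2\dd1\dd FQQ\dd1\dd Y'\xrightarrow{3}1\dd1\dd12\dd23\dd12\dd Q\dd1\dd Y'\xrightarrow{12}1\dd12\dd23\dd1\dd Q\dd1\dd Y'\\
&\xrightarrow{3}1\dd12\dd1\dd23\dd12\dd1\dd Y'\xrightarrow{123,\,12}\langle RY'\rangle .
\end{align*}
The last two slides are as in Step~2. The barred sets spell $R\,PFP$ without its final $1$. If $Y=PFPRY'$, then
\begin{align*}
[Y]_0&\xrightarrow{1,\,2}1\dd2\dd1\dd FPP\dd1\dd Y'\xrightarrow{3}1\dd1\dd12\dd PP\dd1\dd Y'^+\xrightarrow{1}1\dd12\dd PP\dd1\dd Y'^+\\
&\xrightarrow{23}1\dd12\dd1\dd P\dd1\dd Y'^+\xrightarrow{123}1\dd1\dd2\dd1\dd1\dd Y'^+\xrightarrow{1}1\dd2\dd1\dd1\dd Y'^+\xrightarrow{23}[Y']_0 .
\end{align*}
The barred sets spell $R\,QFQ$.

\emph{Step 4: the two ends.} Let $Y$ be the whole word again. Since it begins with $R$, we have $1\dd2\dd1\dd Y\xrightarrow{3,\,2}\langle Y\rangle$. Steps~1--3 then lead to $\langle R\rangle=1\dd2\dd1\dd1$, whose sets are $2,1,1,1$. Hence $(1\dd2\dd1\dd Y)^\circ$ is $1\dd2\dd1\dd\sigma(Y)$ with its last four syllables $1\dd3\dd2\dd1$ replaced by $2\dd3\dd3\dd3$.

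The preceding part of this word is a lattice word ending with gaps $(0,1)$. In each of the three exchanges, it lies within a balanced factor. The exchanges therefore change only the last four syllables:
\[
2\dd3\dd3\dd3\mapsto1\dd3\dd3\dd3\mapsto1\dd3\dd2\dd2\mapsto1\dd3\dd2\dd1.\qedhere
\]
\end{proof}

\subsection{Adding a row}
List the letters of a word syllable by syllable, in decreasing order within each syllable. A \newword{cluster} is a run of at most three consecutive syllables whose letters, so listed, strictly decrease. If it has $r$ letters, its \newword{bond vector} is $(\beta_1,\dots,\beta_{r-1})$, where $\beta_i=1$ if its $i$th and $(i+1)$st letters share a syllable and $\beta_i=0$ otherwise.

Suppose a lattice word $W$ is cut into clusters, and each cluster is given a \newword{mark} $u\in\{0,1\}$. Define $\widehat W$ as follows. Increase every letter by one, insert $1\dd1\dd1\dd1$ before each cluster, and append a letter $1$ to each cluster. The appended letter joins the last syllable if $u=1$ and forms a new syllable if $u=0$. The resulting \newword{extended cluster} has bond vector $(\beta_1,\dots,\beta_{r-1},u)$. To \newword{rotate} it is to keep its letters and change this vector to $(u,\beta_1,\dots,\beta_{r-1})$. Rotation preserves the number of syllables. For example, the cluster $23$ with mark $0$ extends to $34\dd1$, which rotates to $4\dd13$.

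\begin{lemma}\label{lem:layer}
Suppose $\theta(W)$ is defined and the same cuts divide it into clusters. Keep the same marks, and form $W'$ by rotating every extended cluster of $\widehat{\theta(W)}$. If $W'$ is a lattice word, then $\theta(\widehat W)=W'$.
\end{lemma}

\begin{proof}
We first apply $\Delta$ repeatedly to $\widehat W$, keeping the original labels. Suppose a cluster has labels $v,\dots,v+k-1$. Its reading word in $W$ is weakly increasing. By (F3), it forms a single row when it reaches the front of $W$. So, inductively, when the earlier clusters have been removed from the lower rows of $\widehat W$, the word begins with at least four syllables $1$, followed by $k$ syllables $2$. If $u=1$, the last of these $k$ syllables is $12$ instead.

Row $1$ is never tight at a later cluster, since each cluster has at most three syllables and is preceded by four syllables $1$. So the slides have $H=\{1\}$ until only $k$ initial syllables $1$ remain, that is, until the label $v-k$ is removed. At that point the last syllable of the cluster becomes $1$, and a hole enters box $(2,k)$. A hole also stays in row $1$ exactly if $u=1$. In the lower rows, this is the next application of $\Delta$ to $W$, up to relabeling within the cluster. The same happens for $v-k+1,\dots,v-1$, with no hole staying in row $1$.

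Consequently, the upper rows of $(\widehat W)^\circ$ form $W^\circ$, with each cluster moved to the labels $v-k,\dots,v-1$. The bottom row $D$ contains all other labels, and it contains $v-k$ exactly if $u=1$. The exchanges that do not involve $D$ turn the upper rows into $\theta(W)$.

The remaining exchanges move $D$ up past one row at a time. Each such row has at most one label $x$ in each cluster. Let $x^+$ be the next larger element of $D$. Then $x$ and $x^+$ form a balanced factor $1\dd2$ if $x\notin D$, and a factor $12\dd2$ if $x\in D$. All other elements of $D$ are factors $2$. By Lemma~\ref{lem:exchange}, the exchange replaces $x$ by $x^+$ in the row being passed. It adds $x$ to $D$, and it removes $x^+$ from $D$ exactly if $x$ was not already in $D$.

Let $x_1\leq\dots\leq x_r$ be the labels of the letters of one cluster of $\theta(W)$. This is the order in which $D$ meets them. Then $x_1^+=v$, and each $x_i^+$ is the least element of the current $D$ that is at least $v$. So $x_{i+1}^+=x_i^+$ exactly if $x_i$ was already in $D$. For $i=1$, this means $u=1$. For $i>1$, it means $x_i=x_{i-1}$. Likewise, $x_r^+$ remains in $D$ exactly if $x_r$ was already in $D$. The new bond vector is thus $(u,\beta_1,\dots,\beta_{r-1})$. All these labels lie in the extended cluster, so different clusters do not interfere. The labels $v-k,\dots,v-1$ end in $D$ alone, and the result is $W'$.
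\end{proof}

\section{Proof of Theorem~\ref{thm:clocks}}\label{sec:clocks}

\subsection{Machines}
A \newword{machine} is a finite row of \newword{sites}, each of type $\sA$, $\sB$, $\sC$, $\sN$ or $\sX$. Each site is awake or asleep, and each site not of type $\sX$ holds a bit. The \newword{face} of a sleeping site is $R$. The face of an awake site is $F$ if it has type $\sX$, and otherwise is $P$ or $Q$ according as it holds $0$ or $1$. Let $Y$ be the word of faces, padded with $R$ on the left and $RR$ on the right. We only run machines for which $Y$ is always admissible. One \newword{step} has two parts.
\begin{enumerate}
\item Replace $Y$ by $\sigma(Y)$, changing the bits of the awake sites accordingly.
\item All sleeping sites wake up. An awake site falls asleep if it has type $\sC$ or $\sX$, has type $\sA$ and holds $1$, or has type $\sB$ and holds $0$.
\end{enumerate}

\begin{lemma}\label{lem:simulate}
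For a machine with $n$ sites and a given initial state, there is a packed rectangular tableau $U$ with $O(n)$ boxes such that $\Theta^t(U)=U$ exactly when the machine is in its initial state after $t$ steps. It has four rows if there is no site $\sX$, and five rows otherwise.
\end{lemma}

\begin{proof}
Cut $W=1\dd2\dd1\dd Y$ into marked clusters as follows. Each syllable not coming from a site is a cluster with mark $0$. A site $\sX$ is one cluster, with mark $0$ if awake and $1$ if asleep. Every other site is cut into a left and a right cluster:
\[
(23)(1),\qquad(3)(12),\qquad(3\dd2)(1),\qquad(3)(2\dd1),
\]
according as it is awake holding $0$, awake holding $1$, asleep holding $0$, or asleep holding $1$. The clusters $3\dd2$ and $2\dd1$ have mark $1$. Any other left cluster has mark $0$ for types $\sB,\sC$ and mark $1$ for types $\sA,\sN$. Any other right cluster has mark $0$ for types $\sA,\sC$ and mark $1$ for types $\sB,\sN$.

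Any replacement of units by units yields a lattice word, so Lemmas~\ref{lem:three} and~\ref{lem:layer} apply. They say that $\theta$ acts on $\widehat W$ by performing $\sigma$ and then rotating. Away from the sites $\sX$, rotation exchanges the bond vectors $(1,0)$ and $(0,1)$ and fixes the others that occur. This is exactly part (2) of a step. So if there is no site $\sX$, then $\theta$ performs one step of the machine.

Otherwise, add another row. Let the extended cluster of each site $\sX$ be a cluster of $\widehat W$, again with mark $0$ if awake and $1$ if asleep. Let every other syllable be a cluster with mark $1$, on which rotation has no effect. The two rotations act on the four bonds of a site $\sX$ by
\[
(1,1,0,0)\mapsto(0,1,1,0)\mapsto(0,0,1,1),\qquad(0,0,1,1)\mapsto(1,0,0,1)\mapsto(1,1,0,0).
\]
These exchange its two states. By Lemma~\ref{lem:layer}, $\theta$ again performs one step.

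In both cases the word has length $O(n)$ and determines the state. Complete it to a rectangle by Lemma~\ref{lem:close}.
\end{proof}

In particular, the machine is periodic, and $h(U)$ is its period divided by $1$ or $2$.

\begin{proof}[Proof of Theorem~\ref{thm:clocks}(c)]
A single site $\sC$ has period $4$, so its tableau has multiplier $2$. When the site is awake, all marks are $0$. The only tie then comes from the syllable $23$ or $12$ of its face.
\end{proof}

\subsection{Doors and gears}
We now group sites into \newword{cells}. The cell $\cD_k=\sB\sC^{k-1}\sA$ is \newword{plain} if $k=1$. We also use a left end $\sC\sA$ and a right end $\sB\sC$. A \newword{gear} is the sequence
\[
\sB\sN\ \sX\ \sN\sC\sC\sA,
\]
which contains the two cells $\cL=\sB\sN$ and $\cG=\sN\sC\sC\sA$.

Each cell is \newword{on} at the steps of one parity, when all its sites are awake. Consecutive cells have opposite parities, except that $\cL$ and $\cG$ have the same parity. The site $\sX$ between them sleeps when they are on. A cell is \newword{empty} if all its bits are $0$, \newword{full} if all are $1$, and \newword{quiet} if it holds $0^i1^j$ with $i,j\geq1$.

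Suppose all cells are quiet. At the steps when a cell is off, all its sites sleep except those of type $\sN$. These form the stop $QFP$ together with $\sX$. So the cells do not interact, and each changes by $0^i1^j\mapsto0^j1^i$ when it is on.

A \newword{token} is a disturbance of this state. An empty cell carries it to the right, and a full cell carries it to the left. The following moves are read directly from the definition of a step. In each of them, the word of faces is admissible.
\begin{enumerate}
\item[(M1)] Suppose a cell $\cC$ ending in $\sA$ is empty after step $t$, and the next cell $\cC'$ begins with $\sB$ and holds $0^i1^j$. The $\sA$ stays awake, so step $t+1$ acts on $0^{i+1}1^j$. We call this a \newword{knock} on $\cC'$.

If $j\geq2$, then $\cC'$ becomes $0^{j-1}1^{i+1}$, and $\cC$ is full after step $t+2$. The token is reflected.

If $j=1$, then $\cC'$ becomes full and its $\sB$ stays awake. Step $t+2$ turns $\cC$ into $01\cdots1$, and $\cC'$ is empty after step $t+3$. The token has moved into $\cC'$.
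\item[(M2)] A full cell beginning with $\sB$ knocks on a preceding cell ending in $\sA$ in the same way, with left and right, $0$ and $1$, and $\sA$ and $\sB$ interchanged.
\item[(M3)] An empty right end is full two steps later. A full left end is empty two steps later.
\item[(M4)] Suppose $\cL$ is empty after step $t$. Step $t+1$ changes $PFP$ to $QFQ$, so $\cL$ is quiet and the first bit of $\cG$ becomes $1$. We call this a knock on $\cG$.

If $\cG$ held $0111$, it is empty after step $t+2$. The token has moved into $\cG$.

If $\cG$ held $0001$, it now holds $1001$, which step $t+2$ fixes. Step $t+3$ changes $QFQ$ back to $PFP$. After step $t+4$, the cell $\cL$ is full and $\cG$ holds $0111$. The token is reflected.
\item[(M5)] Suppose $\cG$ is full after step $t$. Step $t+1$ changes $QFQ$ to $PFP$. After step $t+2$, the cell $\cL$ is full and $\cG$ holds $0001$.
\end{enumerate}

A \newword{corridor} is a sequence of rooms separated by doors. A \newword{room} consists of an odd number of plain cells, except that the first and last cells of the corridor are the two ends. A \newword{door} is a cell $\cD_k$ with $k\geq2$ or a gear. We regard the cell $\cL$ of a gear as an extra cell of the room on its left.

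The token crosses a plain cell in three steps. A reflection takes two steps, except that a reflection from the left of a gear takes four. Hence, in a room with $2d+1$ cells apart from $\cL$, a round trip with two reflections takes
\begin{equation}\label{eq:trip}
12d+12\text{ steps if a gear follows},\qquad 12d+4\text{ steps otherwise}.
\end{equation}
Give each door three parameters:
\[
(l,r,\varepsilon)=(k,k,8)\ \text{ for }\cD_k,\qquad(l,r,\varepsilon)=(2,3,4)\ \text{ for a gear}.
\]

\begin{lemma}\label{lem:period}
A corridor with rooms $0,\dots,m$ has an initial state with the following property. Let $\tau_i$ be the time \eqref{eq:trip} of room $i$, and let door $i$ lie between rooms $i-1$ and $i$. Then the period is
\[
\sum_{i=0}^mf_i\tau_i+\sum_{i=1}^mn_i\varepsilon_i
\]
for some positive integers $f_i,n_i$ with $f_{i-1}=l_in_i$ and $f_i=r_in_i$.
\end{lemma}

\begin{proof}
Passing $\cD_k$ from one room to the next takes $6$ steps in either direction, and passing a gear takes $5$. So at each door, one passage in each direction takes $\varepsilon$ more steps than one reflection on each side. All $\tau_i$ and $\varepsilon_i$ are multiples of $4$. Therefore all knocks on a given side of a given door occur at the same time modulo $4$. Define the \emph{count} of a quiet door to be the number of zeros in $\cD_k$ or $\cG$ just before the steps congruent to its right knocks.

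Suppose the cell to the left of $\cD_k$ is empty after step $t$, so that left knocks occur at times $t+1$ modulo $4$. After a passage, the cell to its right is empty at time $t+6$. It is thus full at times $t+4$ modulo $4$, and right knocks also occur at times $t+1$ modulo $4$. By (M1), a left knock raises a count less than $k$ by one and is reflected. At count $k$ it passes. The door then holds $01^k$ after step $t+5$, so its count is still $k$. Symmetrically, a right knock lowers a count greater than $1$ by one and is reflected, while at count $1$ it passes and leaves the count at $1$.

Suppose next that $\cL$ is empty after step $t$. After a passage, the cell to the right of the gear is empty at time $t+5$, so right knocks occur at times $t$ modulo $4$. At count $1$, the cell $\cG$ holds $0001$ when the left knock arrives. By (M4), the token is reflected and the count becomes $3$. At count $3$, the cell $\cG$ holds $0111$, and the token passes. Then $\cG$ holds $0111$ after step $t+4$, so the count is still $3$. By (M2), right knocks lower the count from $3$ to $2$ to $1$. At count $1$ the token passes, and by (M5) the count remains $1$. In particular, a left knock never meets count $2$.

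Start with the left end empty, just after a step at which it is on, and with all other cells quiet and all counts equal to $1$. Each passage of door $i$ to the right then takes exactly $l_i$ knocks, and each passage to the left takes exactly $r_i$. In one period, let the token make $f_i$ round trips in room $i$ and pass door $i$ exactly $n_i$ times in each direction. The stated relations and the total time follow.
\end{proof}

The token behaves like a rotor walk \cite{PDDK}, and gears make its numbers of visits to successive rooms grow geometrically. We finish by choosing the lengths of the rooms. For part (a), this amounts to writing an integer in base $3/2$, as in \cite{AFS}.

\begin{proof}[Proof of Theorem~\ref{thm:clocks}(a)]
Choose $m\geq1$ minimal with $3^m\geq M$. Take a corridor whose doors are $\cD_2$, $\cD_2$ and then $m$ gears. Its first two rooms have one cell each. Number the remaining rooms $0,\dots,m$. Choose their lengths so that their times are $12d_0,\dots,12d_{m-1}$ and $12d_m+4$, where $d_0,\dots,d_{m-1}\geq1$ and $d_m\geq0$.

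Every solution of the relations in Lemma~\ref{lem:period} is an integer multiple of the one with $f_i=2^{m-i}3^i$. In that solution, the first two rooms and doors contribute $16\cdot2^m$ steps, and the gears contribute $4(3^m-2^m)$. So the period is a multiple of $12x$, where
\[
x=2^m+2\cdot3^{m-1}+\sum_{i=0}^md_i\,2^{m-i}3^i .
\]
Every integer $x$ with $8\cdot3^m\leq x\leq9\cdot3^m$ has this form with bounded $d_i$. Indeed, choose $d_0,\dots,d_{m-1}\in\{1,2,3\}$ successively, so that the remainder is divisible by $3^{i+1}$ once $d_i$ is chosen. These terms sum to at most $6(3^m-2^m)$. The final remainder is therefore $d_m3^m$ with $0\leq d_m\leq9$.

Take $x$ to be a multiple of $M$ in this range. The corridor has $O(\log M)$ sites, and Lemma~\ref{lem:simulate} gives a five-row tableau whose multiplier is divisible by $6x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clocks}(b)]
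Let $\Pi$ be the product of the primes $p$ with $5\leq p\leq y$. By Chebyshev's estimate, we can choose $y\geq5$ with $y=O(\log M)$ and $\Pi\geq M$. Take a corridor with $e_p$ doors $\cD_p$ for each of these primes, where $1\leq e_p\leq3p$. Let the last room have $2d+1$ cells and every other room have one cell.

In Lemma~\ref{lem:period}, all the $f_i$ are equal and divisible by $\Pi$. So the period is a multiple of $4x$, where
\[
x=(1+3d)\Pi+\sum_pe_p(p+2)\,\frac{\Pi}{p}.
\]
The residue of $e_p$ modulo $p$ sets $x$ to any desired residue modulo $p$. Increasing $e_5$ by $5$ adds $7\Pi$ to $x$, so we can also set $x$ to any residue modulo $3$. When $d=0$ we have $x\leq4y^2\Pi$, and each increment of $d$ adds $3\Pi$. Hence every integer between $4y^2\Pi$ and $(4y^2+1)\Pi$ occurs as $x$, with $d\leq2y^2$.

Take $x$ to be a multiple of $M$ in this range. The corridor has $O(y^3)$ sites and no site $\sX$. Lemma~\ref{lem:simulate} gives a four-row tableau whose multiplier is divisible by $2x$.
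\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} S.~Akiyama, C.~Frougny and J.~Sakarovitch, \emph{Powers of rationals modulo 1 and rational base number systems}, Israel J. Math. \textbf{168} (2008), 53--91.

\bibitem{BPS} J.~Bloom, O.~Pechenik and D.~Saracino, \emph{Proofs and generalizations of a homomesy conjecture of Propp and Roby}, Discrete Math. \textbf{339} (2016), 194--206.

\bibitem{BrS} A.~Brouwer and A.~Schrijver, \emph{On the period of an operator, defined on antichains}, Math. Centrum report ZW 24/74, 1974.

\bibitem{BKSTY} A.~Buch, A.~Kresch, M.~Shimozono, H.~Tamvakis and A.~Yong, \emph{Stable Grothendieck polynomials and $K$-theoretic factor sequences}, Math. Ann. \textbf{340} (2008), 359--382.

\bibitem{BS} A.~Buch and M.~Samuel, \emph{$K$-theory of minuscule varieties}, J. Reine Angew. Math. \textbf{719} (2016), 133--171.

\bibitem{CF} P.~Cameron and D.~Fon-Der-Flaass, \emph{Orbits of antichains revisited}, European J. Combin. \textbf{16} (1995), 545--554.

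\bibitem{CKRT} E.~Catania, J.~Kendrick, H.~Russell and J.~Tymoczko, \emph{Identifying orbit lengths for promotion}, arXiv:2506.22306.

\bibitem{DPS} K.~Dilks, O.~Pechenik and J.~Striker, \emph{Resonance in orbits of plane partitions and increasing tableaux}, J. Combin. Theory Ser. A \textbf{148} (2017), 244--274.

\bibitem{GMPPRST} C.~Gaetz, M.~Mastrianni, R.~Patrias, H.~Peck, C.~Robichaux, D.~Schwein and K.~Y.~Tam, \emph{$K$-Knuth equivalence for increasing tableaux}, Electron. J. Combin. \textbf{23} (2016), Paper 1.40.

\bibitem{PP} R.~Patrias and O.~Pechenik, \emph{Dynamics of plane partitions: Proof of the Cameron--Fon-Der-Flaass conjecture}, Forum Math. Sigma \textbf{8} (2020), e62.

\bibitem{PPS} R.~Patrias, O.~Pechenik and J.~Striker, \emph{Promotion digraphs}, arXiv:2508.10969.

\bibitem{CSP} O.~Pechenik, \emph{Cyclic sieving of increasing tableaux and small Schr\"oder paths}, J. Combin. Theory Ser. A \textbf{125} (2014), 357--378.

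\bibitem{Frames} O.~Pechenik, \emph{Promotion of increasing tableaux: Frames and homomesies}, Electron. J. Combin. \textbf{24} (2017), Paper 3.50.

\bibitem{Minuscule} O.~Pechenik, \emph{Minuscule analogues of the plane partition periodicity conjecture of Cameron and Fon-Der-Flaass}, arXiv:2107.02679.

\bibitem{PDDK} V.~Priezzhev, D.~Dhar, A.~Dhar and S.~Krishnamurthy, \emph{Eulerian walkers as a model of self-organized criticality}, Phys. Rev. Lett. \textbf{77} (1996), 5079--5082.

\bibitem{SW} J.~Striker and N.~Williams, \emph{Promotion and rowmotion}, European J. Combin. \textbf{33} (2012), 1919--1942.

\bibitem{TY} H.~Thomas and A.~Yong, \emph{A jeu de taquin theory for increasing tableaux, with applications to $K$-theoretic Schubert calculus}, Algebra Number Theory \textbf{3} (2009), 121--148.

\end{thebibliography}

\end{document}
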